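# Deterministic Zip Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A zip tree is history-independent and changes $O(1)$ pointers per update in expectation, but these guarantees rest on random ranks that an adversary cannot see. We show that integer keys need no randomness. For every $\varepsilon\in(0,1]$ we assign to each set $S$ of $n$ keys from $\{0,\dots,U-1\}$ a single zip tree, determined by $S$ alone, of height at most
$$(1+\varepsilon)\lg n+2^{O(\log^*U+1/\varepsilon)}.$$
Every insertion or deletion changes $O(1/\varepsilon)$ of its pointers in the *worst case*.

The best deterministic method we know of for logarithmic height and general $n$ and $U$ changes $O(\log n\log^*U)$ pointers. Treaps and zip trees achieve a constant only in expectation, and their expected depth is larger by a constant factor. Our trees can be maintained in linear space and $O(\log n)$ time per update, up to a factor depending only on $\log^*U$ and $\varepsilon$.

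Some dependence on $U$ is necessary: with $O(1)$ pointer changes, every unique representation has height $\Omega(\min\{n,\log^*U\})$ for $n\le U/2$.

## 1 Introducing: Deterministic Zip Trees

### 1.1 Preliminaries

We write $[U]=\{0,\dots,U-1\}$, with $U\ge2$. We write $\lg$ for the binary logarithm and $\log^*U$ for the number of applications of $\lg$ that bring $U$ down to at most $1$.

Given a rank for each key, the *zip tree* of Tarjan, Levy and Timmel [16] is defined as follows. Say that $y$ *beats* $x$ if $y$ has larger rank, or has equal rank and $y<x$. The root is the key that beats all others, and its subtrees are built recursively from the smaller and the larger keys. Thus $y$ is an ancestor of $x$ exactly when $y$ beats $x$ and all keys between them.

A *unique representation* assigns one binary search tree $T(S)$ to each $S\subseteq[U]$. The *pointer changes* of an update are the child pointers, and the root pointer, that differ between the old and the new tree. Such a representation is history-independent. A bound that holds for all $S$ holds against every adversary.

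We think of a multiset $\mu$ as a collection of *chips*, with $\mu(p)$ chips at position $p$ and $|\mu|$ chips in all. *Gap* $p$ lies between positions $p-1$ and $p$. A chip placed on gap $p$ is afterwards treated as a chip at position $p$.

### 1.2 Intuition

Random ranks select evenly spaced keys at every scale, and they ensure that an update seldom disturbs more than a few scales. Deterministic symmetry breaking also selects evenly spaced keys. But one update can then disturb every scale, and since the tree has no memory, an adversary can repeat that update and its inverse forever.

We arrange that each update sends a *single chip* through a network of counters, until one counter keeps it. A counter holding many chips can deal them out in rotation to several consumers. Each consumer then knows the count approximately, and each new chip reaches only one consumer.

This requires counters that hold many chips, whereas the keys start out scattered. Our main tool is a *condenser*, which gathers nearby chips into piles and never turns one change into two. It works by recursion on the paths of a trie, to depth $\log^*U$.

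The piles are only roughly evenly spaced. To get height close to $\lg n$, we fill the space between large piles with *rulers*, whose ticks are almost exactly evenly spaced. Each tick measures distance with its own share of the chips, so the ticks move one at a time.

### 1.3 Definition of Deterministic Zip Trees

Let $\gamma=\lceil5/\varepsilon\rceil$ and $\beta=2^\gamma$. Let $Q$ be the least power of two that is at least $6\cdot13^{\log^*U}$, at least $\beta$, and at least a sufficiently large absolute constant. Thus $Q=2^{O(\log^*U+1/\varepsilon)}$. For $\ell\ge1$ let
$$g_\ell=\min\{\ell+11\lg Q,\ Q^{17}\},\quad G_\ell=2^{g_\ell},\quad H_\ell=G_\ell^4,\quad R_\ell=4Q^3G_\ell,\quad r_\ell=\left\lfloor\frac{g_\ell-10\lg Q}{\gamma}\right\rfloor .$$
Note that $r_\ell\ge1$ and $H_\ell\le H_{\ell+1}\le16H_\ell$.

**Rounds.** Section 3.1 constructs the condenser $C_{U,H}$, a map from multisets on $[U]$ to multisets on $[U]$. Starting from $\mu_1=S$, define pointwise
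$$\nu_\ell=\min\{H_\ell,\ C_{U,H_\ell}(\mu_\ell)\},\qquad \mu_{\ell+1}=\lfloor\nu_\ell/G_\ell\rfloor,\qquad \kappa_\ell=\nu_\ell-\mu_{\ell+1}.$$
Round $\ell$ *forwards* the chips $\mu_{\ell+1}$ and *keeps* the chips $\kappa_\ell$. Its *tokens* are the positions in the support $P_\ell$ of $\nu_\ell$, which is also the support of $\kappa_\ell$. A token $p$ is *full* if $\nu_\ell(p)=H_\ell$.

**Rulers.** Fix a round $\ell$ and drop the subscript. The *length* of an interval $I$ is $|I|=\kappa(I)/H$, and the *distance* between $x\le y$ is $|(x,y]|$. The tokens of round $\ell+1$ are the *anchors* of round $\ell$. For each *class* $j\in\{1,\dots,R\}$ let
$$\kappa^{(j)}(p)=\left\lfloor\frac{\kappa(p)+j-1}{R}\right\rfloor,\qquad A_j=\{-\infty\}\cup\{p:\kappa_{\ell+1}(p)\ge j\}.$$
For $p\in A_j$, let $z_j(p)$ be the least $z$, if any, with $R\,\kappa^{(j)}((p,z])\ge10jH$.

The pair $(p,j)$ is a *tick*, located at $z_j(p)$, if $z_j(p)$ exists and no member of $A_j$ lies strictly between $p$ and $z_j(p)$. A tick $(p',j')$ *hides* a tick $(p,j)$ if $p'<p$ and the two ticks are at distance less than $7$. A tick that no tick hides is a *mark*.

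For $0\le i<r$, let $N_i$ be the set of locations of marks whose class is $\beta^iu$ with $\beta\nmid u$. The *digit* of such a mark is $u\bmod\beta$. A member of $N_i$ is a *leader* unless the preceding member of $N_i$ has a digit smaller by exactly one. For $0\le e\le\gamma$, let $N_{i,e}$ consist of the leaders and the members of $N_i$ whose digit is divisible by $2^e$. Thus $N_{i,0}=N_i$, and $N_{i,\gamma}$ is the set of leaders.

**Ranks.** The *levels* $M_0,M_1,\dots$ are $S$, followed, for $\ell=1,2,\dots$ in turn, by the sets
$$P_\ell,\ \ N_{0,0},\dots,N_{0,\gamma},\ \ N_{1,0},\dots,N_{1,\gamma},\ \ \dots,\ \ N_{r-1,0},\dots,N_{r-1,\gamma}$$
of round $\ell$. The levels need not be nested, and all but finitely many will be empty. For a key $x$, let $\pi_0(x)=x$. Let $\pi_k(x)$ be the largest member of $M_k\cup\{-\infty\}$ that is at most $\pi_{k-1}(x)$.

The smallest key has rank $\infty$. Any other key $y$, with predecessor $x$ in $S$, has as its rank the least $k$ with $\pi_k(x)=\pi_k(y)$. The *deterministic zip tree* $T(S)$ is the zip tree with these ranks.

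## 2 Related Work

### 2.1 Randomized Trees

Skip lists [10], treaps [13] and zip trees [16] are uniquely represented once their random choices are fixed. The expected depth of a node is at most about $1.5\lg n$ in a zip tree and $1.39\lg n$ in a treap. Zip-zip trees [6] attain the latter bound with short ranks, and Safavi and Seybold [11] give write-efficient trees for external memory. All these bounds assume that the updates are independent of the random choices. As observed in [16], an adversary who sees the ranks can turn a zip tree into a path.

### 2.2 Deterministic Unique Representations

Snyder [14] introduced the problem and proved $\Theta(\sqrt n)$ bounds for a class of representations. Andersson and Ottmann [1] proved $\Theta(n^{1/3})$ bounds for graphs of bounded outdegree. These lower bounds concern structures that use only the order of the keys, or universes that are enormous compared with $n$. Sundar and Tarjan [15] studied search trees over a finite universe. They obtained optimal bounds when the set is sufficiently sparse or sufficiently dense. Our results concern the wide range in between.

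Two earlier methods apply in that range. A compressed trie changes $O(1)$ pointers per update, but its height can be $\min\{n-1,\lceil\lg U\rceil\}$. Mehlhorn, Sundar and Uhrig [9] parse a sequence hierarchically using the deterministic coin tossing of Cole and Vishkin [5]; Berger [2] gives a recent variant. Applied to sorted keys, this technique yields height $O(\log n)$, with up to $O(\log^*U)$ changes on *each* level. We know of no earlier deterministic bound of $o(\log n)$ changes at logarithmic height in this range.

### 2.3 Other Techniques

The condenser shrinks the universe by passing from keys to bit positions, as deterministic coin tossing does. Its first step resembles winnowing [12]. Dealing chips in rotation is the rotor mechanism of abelian networks [4]. Spreading restructuring over the updates to a bucket is familiar from history-dependent trees [7]. Our lower bound is a quantitative form of the Ramsey argument for sparse sets [15], with the shift-graph argument used by Linial [8]. To our knowledge, the one-chip condenser and the rulers are new.

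## 3 Properties of Deterministic Zip Trees

### 3.1 Behavior of the Condenser

**Lemma 1.** *Let $W,H\ge1$ be integers, $t=\log^*W$, and $K_t=13^tH$. There is a map $C=C_{W,H}$ from multisets on $[W]$ to multisets on the gaps $1,\dots,W-1$ with the following properties.*

- **(a) Locality.** *$C(\mu)(p)$ is determined by the positions of the $K_t$ chips nearest to gap $p$ on each side (all of them, on a side that has fewer). It is zero if one side has no chip, or if $|\mu|\le H$.*
- **(b) Stability.** *Adding a chip to $\mu$ adds or removes at most one chip of $C(\mu)$.*
- **(c) Covering.** *If $\mu\le K_t$ everywhere and $[x,y]$ holds at least $6K_t$ chips, then $C(\mu)(p)\ge H$ for some $p\in(x,y]$.*
- **(d) Sparsity.** *If fewer than $H$ chips lie between gaps $p\le p'$, then $C(\mu)$ occupies at most $5^t$ of the gaps $p,\dots,p'$.*

*Proof.* We use induction on $t$. If $W=1$ there are no gaps and (c) is vacuous. Otherwise let $w=\lceil\lg W\rceil$, so that $\log^*w=t-1$. Put $C'=C_{w,H}$, $K=K_{t-1}$ and $B=6K$.

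**Construction.** Consider the complete binary trie with leaves $[2^w]$. An internal node $v$ has a depth $d(v)\in[w]$ and a *split* $s(v)$, the gap between its children. Let $a=a(v)$ and $b=b(v)$ be the numbers of chips under its left and right child, each capped at $B$. Define
$$\lambda(v)=\max\{0,\ \min\{a+b-B,\ K,\ 3K-a\}\},\qquad \tau(v)=\max\{0,\ \min\{a,2K\}+b-B-K\}.$$

Partition the trie into downward *paths* by continuing from $v$ to its right child if $a(v)<2K$, and to its left child otherwise. Each path gets a multiset on $[w]$, with $\lambda(v)$ chips at $d(v)$ for each internal node $v$ on the path. If the top of the path is the right child of a node $q$, the multiset also has $K$ *sentinel* chips at $d(q)$.

Apply $C'$ to the multiset of each path. Place every output chip at gap $d$ on the left boundary of the path's node of depth $d$. This node exists by (a) for $C'$. Also place $\tau(v)$ chips on $s(v)$, for every $v$. The chips so placed form the *left half* of $C(\mu)$. The *right half* is defined by the mirror image of this construction, using the same $C'$, and $C(\mu)$ is the sum of the two halves.

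Call a node *big* if more than $B$ chips lie under it. We use three facts.

1. If $\lambda(v)>0$ or $\tau(v)>0$, then $v$ is big. If $\tau(v)>0$, then $a>K$ and $b>5K$.
2. If $a=B$, then $\lambda(v)=0$ and the path turns left. If $b=B$ and $a\le2K$, then $\lambda(v)=\min\{a,K\}$. If $b=B$ and $a\ge2K$, then $\tau(v)=K\ge H$.
3. By (a) for $C'$, a path places output only at the boundaries of big nodes. So the part of a path below its big nodes is irrelevant, and a path without big nodes has no output.

**Locality.** It suffices to treat the left half. The $B$ nearest chips on each side of $p$ determine $\tau$ at the node with split $p$.

Let $u$ be an internal node with left boundary $p$. We show that the given chips determine the $K$ nearest chips of $u$'s path on each side of gap $d(u)$. Then (a) for $C'$ determines the contribution of $u$.

Walk down the path from $u$, collecting its chips. We maintain this invariant: the number collected is less than $K$, and equals the number of chips of $\mu$ between $p$ and the left boundary of the current node. So the first $K+B$ chips to the right of $p$ determine $a$ at the current node. If $a=B$, we collect nothing and turn left. Otherwise the first $K+2B=K_t$ chips determine $b$ and $\lambda$. If $a\ge2K$ or $b<B$, the next node is not big and there is nothing further to collect. In the remaining case we collect $\min\{a,K\}$ chips and turn right. Then either we have $K$ chips or the invariant persists.

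If nothing was collected, $u$ contributes nothing. Otherwise $u$ is big, and we walk up. An ancestor with $u$ on its left has $a=B$, so the path passes through it and it supplies no chips. The left children of the other ancestors tile the positions to the left of $p$. Each of these ancestors has $b=B$ and supplies $\min\{a,K\}$ chips. It does so through $\lambda$ if $a<2K$, and otherwise as the sentinel, which ends the walk. Hence the $K$ chips nearest to $p$ on its left determine what we need.

The same walks and fact 1 show that nothing is placed on $p$ if one side is empty. If $|\mu|\le H$, no node is big and there is no output.

**Stability.** Add a chip at leaf $x$. Let $v$ be the lowest ancestor of $x$, possibly $x$ itself, that had at least $B$ chips beforehand. No capped count changes above $v$. The ancestors of $x$ below $v$ are not big even afterwards. So the output is unchanged if $v$ is a leaf or does not exist. Otherwise the only relevant change is that one of $a(v)$ and $b(v)$ increases by one.

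An increase of $a$ affects the left half only if the old value of $a$ is less than $3K$. An increase of $b$ affects the left half only if the old value of $b$ is at least $3K$, because $\lambda>0$ and $\tau>0$ each imply $b>3K$. The mirror statements hold for the right half. Hence only one half is affected, say the left.

Each of $\lambda(v)$ and $\tau(v)$ changes by at most one, and they do not both change. Indeed, suppose $\tau(v)$ changes. Then $a+b-B\ge K$ both before and after, so $\lambda(v)=\max\{0,\min\{K,3K-a\}\}$. This does not depend on $b$. If it is $a$ that increases, then $a\le2K$ afterwards, so $\lambda(v)=K$ throughout.

If the path keeps its direction at $v$, or if neither child of $v$ is big, we are done by fact 3 and (b) for $C'$. In the remaining case $a$ goes from $2K-1$ to $2K$ and the right child is big. Then $\lambda(v)=K$ throughout, and $\tau(v)$ increases by one. The old path is cut in two. The multiset of the upper part ends with $K$ chips at $d(v)$, and that of the lower part begins with $K$ sentinel chips at $d(v)$. By (a) for $C'$, the two parts together have exactly the output of the old path.

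**Covering.** Discard chips of $[x,y]$ until each position has at most $B$. At least $\frac6{13}\cdot6K_t=6B$ chips remain; list them as $x_1\le\dots\le x_N$. For $i\le N-B$ we have $x_i<x_{i+B}$, and the lowest common ancestor of this pair has its split in $(x,y]$. A node $v$ is the lowest common ancestor of at most $m(v)=\max\{0,a+b-B\}$ of these pairs. So the values $m(v)$ of the nodes with split in $(x,y]$ sum to at least $5B$.

Suppose no gap in $(x,y]$ receives $H$ chips. By fact 2 and its mirror image, no node with split in $(x,y]$ has one count equal to $B$ and the other at least $2K$. Call such a node *active* if $m(v)>0$. Active nodes are big. They form a chain, since the lowest common ancestor of two incomparable ones would have $a=b=B$ and split in $(x,y]$.

Omit the deepest active node, which has $m\le B$. Each remaining one has a big child, and its $m$ is the count of the other child, which is less than $2K$. By symmetry we may assume that those with a big right child have total $m$ at least $2B$. For these nodes $\lambda\ge m/2$, so their total $\lambda$ is at least $6K$.

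These nodes lie on one path. To see this, descend from the first of them to the last. Where the descent goes left, $a=B$, so the path goes left too. Where it goes right, $b=B$ and the split is in $(x,y]$, so $a<2K$ and the path goes right too.

The multiset of this path has at most $K$ chips per position. By (c) for $C'$, some gap between the first and last of these depths receives $H$ chips. They are placed between the splits of the first and last nodes, hence in $(x,y]$. This is a contradiction.

**Sparsity.** Call a node *thick* if $a,b\ge K$. Between the splits of two thick nodes lies a whole child of one of them, and so at least $K\ge H$ chips. Thus at most one thick node has its split in $[p,p']$. By fact 1, the $\tau$ terms of both halves occupy at most one gap there.

At most two paths of the left half have output in $[p,p']$. The top of such a path is big, so it is the root or the right child of a thick node. Hence at most one such top has its left boundary in $[p,p']$. Suppose two such tops have left boundaries less than $p$. Both contain positions $p-1$ and $p$, so one is below the other. The path from the higher top must leave the route to the lower top. It can do so only by turning left, since it turns left whenever the left child is big. All its nodes therefore have left boundaries less than $p$, a contradiction.

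Finally, suppose one path has output at depths $d\le d'$, both placed in $[p,p']$. Its chips at depths $d,\dots,d'-1$ come from nodes at which it turns right. The left children of these nodes lie between $p$ and $p'$. Since $\lambda\le a$, there are fewer than $H$ such chips. By induction the path occupies at most $5^{t-1}$ gaps of $[p,p']$. Both halves together occupy at most $1+4\cdot5^{t-1}\le5^t$. ∎

### 3.2 Behavior of Tokens and Marks

We fix a round and omit its subscript. Constants hidden in $O(\cdot)$ are absolute, and $Q$ is large compared with them. Every position has length at most $1$, so a long interval can be cut into pieces of any prescribed length, to within $1$.

**Lemma 2.** *An interval of length $\Lambda$ contains at most $2Q^2(2\Lambda+1)$ tokens and at most $Q(1+2\Lambda/G)$ anchors. If $\Lambda\ge32Q^3G$, it contains a full anchor.*

*Proof.* By sparsity, any $Q+1$ consecutive tokens enclose at least $H$ chips of $\mu_\ell$. So any $Q^2+1$ consecutive tokens enclose at least $QH$ chips. Since $\mu_\ell\le H$ everywhere, covering shows that they include a full token. A full token has length at least $1/2$, which gives the first bound.

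The interval forwards at most $2\Lambda H/G$ chips, and any $Q+1$ consecutive anchors enclose at least $H_{\ell+1}\ge H$ forwarded chips. This gives the second bound.

If $\Lambda\ge32Q^3G$, the interval has at least $32Q^3G$ tokens, of which at least $16QG$ are full. Each full token forwards $G^3$ chips, for a total of at least $16QH\ge QH_{\ell+1}$. Covering yields a full anchor. ∎

In particular, an interval of length $O(R)$ contains $O(Q^4)$ anchors. A full anchor keeps at least $H/2\ge R$ chips, so it belongs to every $A_j$.

A *run* is a maximal sequence of consecutive marks whose classes increase by one at each step.

**Lemma 3.**

- **(a)** *Any two marks are at distance at least $7$.*
- **(b)** *Every interval that contains no mark has length $O(Q^4)$.*
- **(c)** *An interval of length $O(R)$ meets $O(Q^8)$ runs.*

*Proof.* The functions $R\kappa^{(j)}$ and $\kappa$ differ by less than $R$ at each token, and agree elsewhere. An interval of length at most $10R+2$ has at most $50Q^2R$ tokens. On such an interval the total error is therefore at most $50Q^2R^2\le H$.

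It follows that $z_j(p)\le x$ whenever $|(p,x]|\ge10j+1$. It also follows that, whenever $z_j(p)$ exists,
$$10j-1\le|(p,z_j(p)]|\le10j+2. \tag{1}$$
So if $z_{j+1}(p)$ exists then so does $z_j(p)$, at a distance between $7$ and $13$ to its left. This proves (a) for marks with the same anchor. For different anchors, (a) holds by the definition of hiding.

For (b), take any position $x$. Let $p_j$ be the last member of $A_j$ less than $x$, and let $\delta_j=|(p_j,x]|$. The $\delta_j$ are nondecreasing, and $\delta_R<10R$ by Lemma 2. If $\delta_1\ge12$, let $j<R$ be the largest index with $\delta_j\ge10j+2$. Then $(p_j,j)$ is a tick located at or to the left of $x$. By (1), its distance from $x$ is at most
$$\delta_j-(10j-1)\le\delta_{j+1}-10j+1<13.$$
If instead $\delta_1<12$, then $p_1$ is within distance $12$ of $x$. So every interval of length $14$ or more contains a tick or an anchor. An interval of length $15(2Q+1)\le G/2$ has at most $2Q$ anchors, so it contains a tick.

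From any tick, move repeatedly to a tick that hides the current one. Each move has distance less than $7$ and strictly decreases the anchor. During the first $R$ moves all the anchors lie in an interval of length $O(R)$, so there are only $O(Q^4)<R$ of them. We therefore reach a mark within $O(Q^4)$ moves. This proves (b).

For (c), call a tick $(p,j)$ *terminal* if $(p,j-1)$ or $(p,j+1)$ is not a tick. Fix $p$. The classes $j$ for which $p\in A_j$ and $z_j(p)$ exists form an interval of integers. Each anchor $q>p$ excludes from it the interval $\{j:q\in A_j,\ q<z_j(p)\}$, and only $O(Q^4)$ anchors $q$ are close enough to matter. So each anchor has $O(Q^4)$ terminal ticks. An interval of length $O(R)$ thus contains $O(Q^8)$ terminal ticks.

Let $(p,j)$ be a mark, located at $z$, with no terminal tick within distance $20$. We claim that the next mark is $(p,j+1)$. This pair is a tick. Suppose it is hidden by $(p',j')$. That tick lies to the right of $z$, within distance $20$. None of the nearby ticks is terminal, so we can pass to $(p',j'-1),(p',j'-2),\dots$, moving left by between $7$ and $13$ each time. We reach a tick at distance less than $7$ from $z$. It hides $(p,j)$, a contradiction. So $(p,j+1)$ is a mark, and by (a) there is no room for a mark in between.

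Hence every run ends within distance $20$ of a terminal tick. By (a), only $O(1)$ runs end near each one. ∎

An *edit* adds one position to one level, or removes one.

**Lemma 4.** *An insertion or deletion of a key causes $O(\gamma)$ edits.*

*Proof.* If $\mu_\ell$ changes by one chip, then by stability $\nu_\ell$ changes by at most one chip. That change goes to exactly one of $\kappa_\ell$ and $\mu_{\ell+1}$. So over all rounds at most one $\kappa_\ell$ changes, by one chip, at some position $x$. This causes at most one edit to $P_\ell$. It can affect marks only in rounds $\ell$ and $\ell-1$.

In round $\ell$, exactly one function $\kappa^{(j)}$ changes. A tick of class $j$ cannot reach past the next member of $A_j$. So the only tick that can appear, vanish or move is the class-$j$ tick of the last member of $A_j$ less than $x$.

In round $\ell-1$, at most one set $A_j$ changes, by gaining or losing $x$. This affects only the class-$j$ ticks of $x$ and of its predecessor in $A_j$.

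In each of the two rounds, a tick can become hidden or unhidden only if it is within distance $8$ of $x$ or of an affected tick. Marks are at distance at least $7$ both before and after the update, so only $O(1)$ marks appear or vanish. Each changes one set $N_i$ by at most one member, and may change whether the next member is a leader. This amounts to $O(\gamma)$ edits. ∎

### 3.3 Worst-Case Tree Structure

**Theorem 1.** *If $|S|=n\ge1$, the height of $T(S)$ is at most $(1+\varepsilon)\lg n+O(Q^{45})$.*

*Proof.* A *cell* of a level is a maximal interval containing no member of it. Fix a key $x$. For $k\ge1$, let $D_k$ be the number of members of $M_{k-1}$ strictly between $\pi_k(x)$ and the next member of $M_k$ (or $+\infty$). They all lie in one cell of $M_k$, which we call the cell of $x$.

If $y$ is an ancestor of $x$ of rank $k$, then no key between them has rank above $k$, so $\pi_k(y)=\pi_k(x)$. Among the keys with this value of $\pi_k$, a key of rank $k$ occurs only where $\pi_{k-1}$ increases. This happens at most $D_k$ times. So the depth of $x$ is at most $1+\sum_kD_k$.

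By covering, $D_1<QH_1=O(Q^{45})$. We next bound the sum of $D_k$ over the levels from $N_{0,0}$ of round $\ell$ through $P_{\ell+1}$.

*Lengths of cells.* Any $2\beta^i$ consecutive marks of a run include a member of $N_i$. By Lemma 3, an interval whose length is a large constant times $Q^{12}\beta^i$ contains that many marks of a single run. (The lemma applies because this length is at most $R$.) So cells of $N_i$ have length $O(Q^{12}\beta^i)$.

A cell of $N_{i,\gamma}$ contains fewer than $\beta$ members of $N_i$, so it has length $O(Q^{12}\beta^{i+1})$. These bounds sum over $i<r$ to $O(Q^{12}\beta^r)=O(R)$. Hence the cells of $x$ in all the levels $N_{i,e}$ lie in one interval of length $O(R)$, which meets $O(Q^8)$ runs.

There are four kinds of levels.

1. For $M_k=N_{0,0}$, Lemma 2 gives $D_k=O(Q^{14})$.

2. For $M_k=N_{i,e+1}$, we have $D_k\le1$. The cell contains no leader, so the digits in it are consecutive. Between two odd multiples of $2^e$ there would be a multiple of $2^{e+1}$.

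3. For $M_k=N_{i+1,0}$, we count the leaders of $N_i$ in the cell. The part of a run inside the cell has at most one class divisible by $\beta^{i+1}$, since of two consecutive such classes one would belong to $N_{i+1}$. So this part contains at most two leaders: its first member of $N_i$, and the first one after that class. At most two runs meet the cell without lying inside it. Call a run *deficient at $i$* if it has a member of $N_i$ but none of $N_{i+1}$. Then $D_k$ is at most $4$ plus twice the number of runs in the cell that are deficient at $i$.

   A run is deficient at no more than two indices. Suppose it is deficient at $i<i'<i''$, and let $j'$ and $j''$ be classes of its members of $N_{i'}$ and $N_{i''}$. Then $|j'-j''|\ge\beta^{i'}\ge\beta^{i+1}$. So the run contains one of the classes $j''\pm\beta^{i+1}$, and that mark belongs to $N_{i+1}$, a contradiction. These levels therefore contribute at most $4r+O(Q^8)$ in total.

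4. For $M_k=P_{\ell+1}$, the cell has length $O(R)$ by Lemma 2. It contains $O(R)$ marks in $O(Q^8)$ runs. Hence $D_k=O(Q^8+R/\beta^{r-1})=O(Q^{15})$, because $\beta^{r+1}>G/Q^{10}$ and $\beta\le Q$.

So round $\ell$ contributes at most
$$(\gamma+4)r_\ell+O(Q^{15})\le(1+4/\gamma)g_\ell+O(Q^{15}),$$
and it contributes nothing if $P_\ell$ is empty. If $g_\ell=Q^{17}$, the last term is at most $g_\ell/\gamma$. There are fewer than $Q^{17}$ other rounds, and their last terms sum to $O(Q^{32})$.

Stability implies $|\nu_\ell|\le|\mu_\ell|$, so $|\mu_{\ell+1}|\le|\mu_\ell|/G_\ell$. If $P_L$ is nonempty, then $|\mu_L|>H_L\ge G_L$ by locality. Hence
$$\sum_{\ell\le L}g_\ell\le\lg n. \tag{2}$$
The depth of $x$ is thus at most $(1+5/\gamma)\lg n+O(Q^{45})$. ∎

The next lemma is the reason for not nesting the levels. It holds for any sequence of levels that is eventually empty.

**Lemma 5.** *An edit changes the ranks of $O(1)$ keys and changes $O(1)$ pointers of the zip tree.*

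*Proof.* Adjoin a dummy largest key of rank $\infty$; this alters $O(1)$ pointers. Each $\pi_k$ is monotone. So for keys $x<y$, the least $k$ with $\pi_k(x)=\pi_k(y)$ is the maximum rank of a key in $(x,y]$.

Suppose keys $u<u'$ both beat every key between them. To *collapse* $u,\dots,u'$ is to replace these keys by a single key whose rank is the larger of the ranks of $u$ and $u'$. The keys strictly between them form a subtree hanging from the lower of $u$ and $u'$. We obtain the collapsed zip tree by detaching this subtree and splicing out that lower node. This changes $O(1)$ pointers, and so does renaming the surviving node.

By symmetry we consider only additions. Suppose $z$ is added to $M_k$ with $k\ge1$. Let $X$ be the interval of keys whose new value of $\pi_k$ is $z$. Keys outside $X$ keep all their values $\pi_i$, so we may assume $X$ is nonempty. Let $u$ be its first key and $u'$ the first key after it.

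The keys of $X$ keep $\pi_0,\dots,\pi_{k-1}$, and they share one value of $\pi_k$ both before and after the edit. So the keys strictly between $u$ and $u'$ keep their ranks, which are at most $k$. Both before and after, $u$ has rank at least $k$ and $u'$ has rank greater than $k$. Thus both beat all keys between them.

Only $u$ and $u'$ can change rank. The larger of their two ranks does not change, since it is either infinite or determined by $u'$ and the predecessor of $u$, both outside $X$. So the old and new trees have the same collapse and the same detached subtree. They differ in $O(1)$ pointers.

If a key is added to $M_0$, collapsing it with its successor gives the old tree, up to renaming one node. ∎

**Theorem 2.** *For every $S\subseteq[U]$ and every $x\in[U]$, the trees $T(S)$ and $T(S\cup\{x\})$ differ in $O(1/\varepsilon)$ pointers.*

*Proof.* Perform the edits of Lemma 4 one at a time and apply Lemma 5. ∎

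### 3.4 Dependence on the Universe

**Theorem 3.** *Let $n\le U/2$. Suppose that in some unique representation the trees of all $n$-key sets have height at most $h$, and every update changes at most $c$ pointers. Then $(c+1)(h+1)=\Omega(\min\{n,\log^*U\})$.*

*Proof.* Let $k=\min\{n,\lfloor(\log^*U)/3\rfloor\}$, which we may assume is large. Take $0,\dots,n-k-1$ as keys, together with keys $y_1<\dots<y_k$ from the upper half of $[U]$. Color this $k$-tuple by the string $e\in\{0,1\}^k$ in which $e_i$ records whether $y_i$ has a right child.

Call a coloring of increasing $m$-tuples *proper* if $(y_0,\dots,y_{m-1})$ and $(y_1,\dots,y_m)$ have different colors whenever $y_0<\dots<y_m$. A proper coloring with $q$ colors gives a proper coloring of $(m-1)$-tuples with $2^q$ colors: give each tuple the set of colors of its extensions to the right. A proper coloring of $1$-tuples is injective. So if our coloring were proper, we would have $\log^*U\le k+\log^*k+O(1)<3k$, which is false.

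Hence some $(y_0,\dots,y_{k-1})$ and $(y_1,\dots,y_k)$ have the same color $e$. The two sets are two updates apart. For $1\le i<k$, key $y_i$ has bit $e_{i+1}$ in the first tree and bit $e_i$ in the second. So $e_i\ne e_{i+1}$ for at most $2c$ indices, and $e$ is constant on some $k/(2c+1)$ or more consecutive indices.

A key is an ancestor of its successor if it has a right child, and a descendant of its successor otherwise. The keys of the constant stretch therefore lie on one downward path. Thus $h+1\ge k/(2c+1)$. ∎

## 4 Comments and Extensions

Theorems 1–3 nearly determine when unique representation is compatible with both logarithmic height and constant restructuring. It is compatible whenever $U$ is at most a tower of twos of height $\delta\lg\lg n$, for a small constant $\delta>0$. It is incompatible when $U$ is a tower of height $\omega(\log n)$. We have not closed the gap between the additive terms $2^{O(\log^*U)}$ and $\Omega(\log^*U)$. The exponential comes from the constant factor lost at each level of the recursion in Lemma 1.

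Two features of zip trees carry over. By (2), all finite ranks are $O(\log n)$, so a rank fits in $\lg\lg n+O(1)$ bits. Also, if the tree is stored by path copying or as a Merkle tree, an update touches only the changed nodes and their ancestors. For fixed $\varepsilon$ and $U$ in the range above, that is $O(\log n)$ nodes in the worst case, whoever chooses the keys.

The constants are far too large for practical use, and we have not tried to reduce them. Our uniqueness concerns the linked structure and not the memory addresses of its nodes. The latter can be made history-independent by randomized hashing [3], at the price of expected time bounds.

## 5 Implementations

A search is an ordinary binary search in $T(S)$. For updates we use a word RAM with words of at least $\lg U$ bits and a most-significant-bit instruction. Below, $F$ denotes a sufficiently large quantity of the form $2^{Q^{O(1)}}$. For fixed $\varepsilon$ it is doubly exponential in $\log^*U$, and so grows more slowly than any fixed iterate of $\log U$.

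**Theorem 4.** *For $n\ge2$, the tree $T(S)$ can be maintained in $O(F\log n)$ worst-case time per update. Between updates the data structure occupies $O(n)$ words and is determined by $S$, up to memory addresses.*

*Proof.* Store $S$, and each level of each round that has tokens, as a sorted doubly linked list headed by $-\infty$. By (2) there are $O(\log n)$ lists. Each member points to the last member not exceeding it in the level above, and likewise in the level below. A token stores its value of $\nu_\ell$, and a mark stores its class.

By locality and sparsity, round $\ell$ has at most $2Q|\mu_\ell|/H_\ell$ tokens. Marks are located at distinct tokens, and each is in at most $\gamma+1$ levels. So the space is $O(n)$.

A cell of any level contains at most $F$ members of the adjacent levels. This follows from Lemma 2 and the cell lengths in the proof of Theorem 1, and for the lowest two levels from covering and sparsity. Hence an edit, or a move to the corresponding place in an adjacent level, takes $O(F)$ time. An update has three steps.

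1. **Follow the chip.** Locate the key by searching the tree. Suppose that $\mu_\ell$ has changed at $x$. By locality, the change in the condenser's output is determined by the $2\cdot13^{\log^*U}H_\ell$ chips nearest to $x$ on each side. Collect them by walking along $P_{\ell-1}$, or along $S$ if $\ell=1$. This takes $O(F)$ time because every $Q^2+1$ consecutive tokens include a full one.

   Evaluate the condenser on these chips before and after the change. On $N$ chips, only the $O(N)$ branching nodes of the trie can have nonzero $\lambda$ or $\tau$. The recursion has depth $\log^*U$, so direct evaluation takes $O(F)$ time. Continue to the next round if the changed chip is forwarded. There are $O(\log n)$ rounds.

2. **Find the edits.** If some $\kappa_\ell$ changes, recompute the ticks, marks and leaders near the change in rounds $\ell$ and $\ell-1$. They depend only on tokens and anchors within distance $O(R)$ in the respective round, so this takes $O(F)$ time.

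3. **Apply the edits.** For an edit at $z\in M_k$ with $k\ge1$, find the keys $u$ and $u'$ of Lemma 5 as follows. Start from $z$, respectively from the next member of $M_k$, and repeatedly take the first member at or after the current position in the level below. For an edit to $M_0$, the keys concerned are the updated key and its successor. Compute the new ranks by following upward pointers from these keys and their predecessors.

   Then remove the affected keys by zipping and reinsert them by unzipping, as in [16]. Only $O(\gamma)$ edits are ever pending, so all intermediate trees have height $O(F\log n)$. Do this work in temporary pointer fields. At the end, write only the pointers whose values have changed, and clear the temporary fields.

Enlarging $F$ to absorb the factors of $\gamma$ gives the stated time bound. ∎

The update thus writes $O(1/\varepsilon)$ pointers of the search tree, although it may change more words in the auxiliary lists. We leave open whether the factor $F$ in the running time can be removed.

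## References

1. A. Andersson and T. Ottmann. New tight bounds on uniquely represented dictionaries. *SIAM J. Comput.* 24(5), 1995.
2. B. Berger. The Chonkers algorithm: content-defined chunking with provable strict guarantees on size and locality. arXiv:2509.11121, 2025.
3. G. E. Blelloch and D. Golovin. Strongly history-independent hashing with applications. *FOCS*, 2007.
4. B. Bond and L. Levine. Abelian networks I. Foundations and examples. *SIAM J. Discrete Math.* 30(2), 2016.
5. R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70(1), 1986.
6. O. Gila, M. T. Goodrich and R. E. Tarjan. Zip-zip trees: making zip trees more balanced, biased, compact, or persistent. arXiv:2307.07660, 2023.
7. C. Levcopoulos and M. H. Overmars. A balanced search tree with O(1) worst-case update time. *Acta Informatica* 26, 1988.
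8. N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21(1), 1992.
9. K. Mehlhorn, R. Sundar and C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. *Algorithmica* 17(2), 1997.
10. W. Pugh. Skip lists: a probabilistic alternative to balanced trees. *Comm. ACM* 33(6), 1990.
11. R. Safavi and M. P. Seybold. B-treaps revised: write efficient randomized block search trees with high load. arXiv:2303.04722, 2023.
12. S. Schleimer, D. S. Wilkerson and A. Aiken. Winnowing: local algorithms for document fingerprinting. *SIGMOD*, 2003.
13. R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica* 16, 1996.
14. L. Snyder. On uniquely represented data structures. *FOCS*, 1977.
15. R. Sundar and R. E. Tarjan. Unique binary-search-tree representations and equality testing of sets and sequences. *SIAM J. Comput.* 23(1), 1994.
16. R. E. Tarjan, C. C. Levy and S. Timmel. Zip trees. arXiv:1806.06726, 2018.
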